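\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, latexsym}
\title{Semistability of Finitely Presented Solvable Groups and Connectivity at Infinity of Groups with a Subcommensurated Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{examplenum}
\newenvironment{example}{\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an infinite subcommensurated subgroup of infinite index in a finitely generated group $G$. M. Mihalik proved that $G$ is semistable at $\infty$ when $H$ is finitely generated, and simply connected at $\infty$ when $H$ is finitely presented and 1-ended. We go beyond both statements. For finitely presented elementary amenable $G$ no finiteness hypothesis on $H$ is needed: every such group, and in particular every finitely presented solvable group, is semistable at $\infty$. For finitely presented $G$ and $H$ we remove the hypothesis that $H$ is 1-ended and determine exactly when $G$ is simply connected at $\infty$. We also extend the simple connectivity statement to all dimensions.
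\end{abstract}

\section{Introduction and Background}

In the early 1980's, B. Jackson \cite{J} and M. Mihalik \cite{M1} showed that an infinite normal subgroup of infinite index, with suitable finiteness properties, controls the fundamental group at $\infty$ of a finitely presented group. Normality has since been weakened considerably. Write $Comm(H,G)$ for the group of those $g\in G$ for which $H$ and $gHg^{-1}$ are commensurable. If $Comm(H,G)=G$, one calls $H$ {\it commensurated} and writes $H\prec G$. One calls $H$ {\it subcommensurated} if there is a series
$$H=Q_0\prec Q_1\prec\cdots\prec Q_{k+1}=G.$$
A commensurated subgroup of a finitely generated group has a locally finite coset graph $\Lambda(G,H)$, described in \S 2.

\begin{theorem}\label{CM} (G. Conner, M. Mihalik \cite{CM})
Let $H\prec G$ be infinite and of infinite index. If $G$ and $H$ are finitely generated, then $G$ is 1-ended and semistable at $\infty$. If both are finitely presented, and $H$ or $\Lambda(G,H)$ is 1-ended, then $G$ is simply connected at $\infty$.
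\end{theorem}

\begin{theorem}\label{M} (M. Mihalik \cite{M4})
Let $H$ be an infinite subcommensurated subgroup of infinite index in a finitely generated group $G$. If $H$ is finitely generated, then $G$ is 1-ended and semistable at $\infty$. If $H$ is finitely presented and 1-ended, and $G$ is recursively presented, then $G$ is simply connected at $\infty$.
\end{theorem}

Whether every finitely presented group is semistable at $\infty$ is an old open question; see the survey \cite{M7}. Solvable groups show where the finite generation of $H$ gets in the way. If the last non-trivial term of the derived series has an element of infinite order, this element generates a subnormal cyclic subgroup that can serve as $H$. If that term is a torsion group, it supplies no candidate. Solvable groups were studied from this point of view in \cite{M3}, and the list of semistable groups in the recent paper \cite{M6} still includes only ``most'' of them. The other available tool concerns ascending HNN extensions. A finitely presented one is known to be semistable at $\infty$ if its base is finitely presented \cite{M2}, if its base is finitely generated, 1-ended and semistable at $\infty$ \cite{M3}, or if it has bounded depth \cite{M5}. Our first theorem assumes none of these conditions.

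\begin{theorem}\label{A}
Suppose $G$ is finitely presented and contains no free group of rank $2$. If $G$ has an elementary amenable quotient that is not virtually cyclic, then $G$ is 1-ended and semistable at $\infty$.
\end{theorem}

Virtually cyclic groups are semistable at $\infty$, and semistability implies that $H^2(G,\mathbb ZG)$ is free abelian \cite{GM}. Hence:

\begin{corollary}\label{cor}
Every finitely presented elementary amenable group $G$ is semistable at $\infty$, and $H^2(G,\mathbb ZG)$ is free abelian. In particular, this holds for all finitely presented solvable groups.
\end{corollary}

So for these groups the finite generation of $H$ can be deleted from Theorem \ref{M}.

\begin{example}
The lamplighter group $\mathbb Z_2\wr\mathbb Z$ is finitely generated and metabelian, but not semistable at $\infty$ \cite{M6}. Thus $G$ must be finitely presented in Theorem \ref{A} and Corollary \ref{cor}.
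\end{example}

Our second theorem contains the simple connectivity parts of Theorems \ref{CM} and \ref{M}. For finitely presented groups it gives a necessary and sufficient condition.

\begin{theorem}\label{B}
Let $H$ be an infinite, finitely presented, subcommensurated subgroup of infinite index in a finitely generated, recursively presented group $G$. Put $G_0=Comm(H,G)$. Then $G$ is simply connected at $\infty$ unless all of the following hold:
\begin{enumerate}
\item[(a)] $G_0$ has finite index in $G$;
\item[(b)] $H$ has more than one end;
\item[(c)] $\Lambda(G_0,H)$ has more than one end.
\end{enumerate}
If $G$ is finitely presented and (a), (b), (c) hold, then $G$ is not simply connected at $\infty$.
\end{theorem}

\begin{example}
Let $G=(F_2\times F_2)\rtimes\mathbb Z_2$, where $\mathbb Z_2$ interchanges the factors. The first factor is subnormal and not commensurated, and $G$ is not simply connected at $\infty$. So (a) cannot be replaced by $G_0=G$.
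\end{example}

The case $n=1$ of our last theorem is the second part of Theorem \ref{M} for finitely presented $G$. For earlier higher-dimensional results on normal and commensurated subgroups, see \cite[Theorem 17.3.6]{G} and \cite{Ma}.

\begin{theorem}\label{C}
Let $n\geq 1$, and let $H$ be subcommensurated and of infinite index in $G$, with both groups of type $F_{n+1}$. If $H$ is $(n-1)$-connected at $\infty$, then $G$ is $n$-connected at $\infty$.
\end{theorem}

We do not prove that finite generation of $H$ can be dropped for every finitely presented $G$. Nor do we settle semistability for all finitely presented ascending HNN extensions.

Section 2 fixes definitions and proves a lemma that produces free subgroups. Theorems \ref{A}, \ref{B} and \ref{C} are proved in \S 3, \S 4 and \S 5 respectively.

\section{Definitions and a Technical Lemma}

For background we refer to \cite{G}. Let $X$ be the Cayley 2-complex of a finite presentation of $G$. Edges join $x$ to $xs$, for $s$ a generator, and $G$ acts on the left. If $G$ is 1-ended, it is {\it semistable at $\infty$} when any two proper rays in $X$ are properly homotopic. This is equivalent to the following condition for one proper ray $r$ (see \cite[\S 2]{M4}).

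\medskip
\noindent $(\ast)$ For each finite subcomplex $C$ there is a finite subcomplex $D$ such that, for each finite subcomplex $E$, every edge loop in $X-D$ based on $r$ can be moved into $X-E$ by a homotopy in $X-C$ that slides the base point along $r$.
\medskip

Now let $G$ be a finitely generated subgroup of a finitely presented group $W$. Let $X$ be a Cayley 2-complex of $W$ whose generators include generators of $G$. Suppose that for each compact $C\subset X$ there is a compact $D$ such that all edge loops in the Cayley graph of $G$ that miss $D$ are null-homotopic in $X-C$. Then $G$ is {\it simply connected at $\infty$ in $W$}. Following \cite{M4}, a finitely generated, recursively presented group is {\it simply connected at $\infty$} if this holds for all such $W$. For finitely presented groups this is the usual notion. For those groups, the number of ends, semistability and simple connectivity at $\infty$ are all invariant under passage to and from subgroups of finite index.

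Suppose $H\prec A$. Each left coset of $H$ lies in finitely many right cosets, and conversely. Any subgroup commensurable with $H$ is also commensurated. If $A$ is finitely generated, then any two left cosets of $H$ are at finite Hausdorff distance. The {\it coset graph} $\Lambda(A,H)$ has vertex set $A/H$, with $xH$ adjacent to $xsH$ for $x\in A$ and $s$ a generator. It is connected and locally finite, and its number of ends does not depend on the finite generating set (see \cite{CM}).

We need two facts about groups without free subgroups.

\begin{theorem}\label{BS}
Let $G$ be finitely presented and contain no free group of rank $2$.
\begin{enumerate}
\item (\cite[Theorem A]{BS1}) If $G$ maps onto $\mathbb Z$, then $G$ is an ascending HNN extension of a finitely generated group.
\item (\cite[Theorem D]{BNS}) If the abelianization of $G$ has rank at least $2$, then $G$ has a finitely generated normal subgroup with infinite cyclic quotient.
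\end{enumerate}
\end{theorem}

The next lemma is a variant of the van Kampen argument of Bieri and Strebel \cite{BS2}. Using four separating sets spares us any connectivity hypothesis on them.

\begin{lemma}\label{tree}
Let a group $M$ act on a simply connected CW complex $X$. Let $Z_1,\ldots,Z_4$ be pairwise disjoint $M$-invariant subcomplexes, and let $p$ be a point outside them. Suppose $m_1,\ldots,m_4\in M$ are such that, for each $i$, the points $p$ and $m_ip$ are separated by $Z_i$ and are joined by a path missing all $Z_j$ with $j\neq i$. Then $m_1m_2$ and $m_3m_4$ freely generate a free group.
\end{lemma}

\begin{proof}
A non-trivial reduced word in these two elements has the form $w=m_{i_1}^{\pm1}\cdots m_{i_n}^{\pm1}$ with $i_k\neq i_{k+1}$. Let $p_k$ be the image of $p$ under the product of the first $k$ factors. By invariance, $p_{k-1}$ and $p_k$ are separated by $Z_{i_k}$, and are joined by a path $\delta_k$ missing the other $Z_j$.

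Choose pairwise disjoint open sets $O_j\supset Z_j$ such that $O_j$ misses $\delta_k$ whenever $j\neq i_k$. Put $O_0=X-\bigcup Z_j$. The components of $O_0,\ldots,O_4$ form an open cover of $X$ by path connected sets, no three of which meet. Its nerve is a connected graph whose fundamental group is a quotient of $\pi_1(X)$, so it is a tree. Give the components of $O_j$ the color $j$. Every edge of the tree has exactly one vertex of color $0$.

Let $v_k$ be the component of $O_0$ containing $p_k$. Then $v_{k-1}\neq v_k$. The path $\delta_k$ shows that the geodesic from $v_{k-1}$ to $v_k$ uses only the colors $0$ and $i_k$. Since $i_k\neq i_{k+1}$, the concatenation of these geodesics does not backtrack. Thus $v_n\neq v_0$ and $w\neq1$.
\end{proof}

\section{Semistability}

Theorem \ref{A} follows from the two lemmas below. The first is algebraic. The second carries the geometry.

\begin{lemma}\label{chain}
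Let $B_1\geq B_2\geq\cdots$ be infinite finitely generated subgroups of an elementary amenable group $Q$. Then there are an index $j$, a subgroup $B'$ of finite index in $B_j$, and a homomorphism $\theta:B'\to\mathbb Q$ that is non-zero on $B'\cap B_i$ for all $i\geq j$.
\end{lemma}

\begin{lemma}\label{expand}
Let $G$ be finitely presented and contain no free group of rank $2$. Suppose $G$ is the ascending HNN extension of a finitely generated group $B$ by a monomorphism $\phi:B\to B$. Suppose $\psi:B\to\mathbb C$ is a non-zero homomorphism with $\psi\phi=\lambda\psi$, where $|\lambda|>1$. Then $G$ is semistable at $\infty$.
\end{lemma}

\begin{proof} (of Theorem \ref{A})
The group $G$ is not virtually cyclic and has no free subgroup of rank $2$, so it is 1-ended by Stallings' theorem. Let $Q$ be the given quotient. Lemma \ref{chain}, applied to the constant chain $Q$, shows that a subgroup of finite index in $G$ maps onto $\mathbb Z$. We replace $G$ by this subgroup and $Q$ by its image. By Theorem \ref{BS}(1), $G$ is an ascending HNN extension with finitely generated base $B$, stable letter $t$ and monomorphism $\phi(x)=t^{-1}xt$.

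If the image of $B$ in $Q$ were finite, it would be normal and $Q$ would be virtually cyclic. So the images of the conjugates $\phi^i(B)$ form a descending chain of infinite finitely generated subgroups. Apply Lemma \ref{chain}, pull the result back to $\phi^j(B)$, and identify $\phi^j(B)$ with $B$. We obtain a subgroup $B'$ of finite index in $B$, and $\theta:B'\to\mathbb Q$ that is non-zero on every $B'\cap\phi^i(B)$.

Let $B''$ be the intersection of all subgroups of $B$ of index at most $[B:B']$. It has finite index in $B$, and $\phi(B'')\leq B''\leq B'$. As $\phi^i(B'')$ has finite index in $\phi^i(B)$, $\theta$ is non-zero on it. So $\phi$ is not nilpotent on $H_1(B'';\mathbb Q)$. The group $G''=\langle B'',t\rangle$ is the ascending HNN extension of $B''$. It has finite index in $G$, because $\bigcup t^iB''t^{-i}$ has index at most $[B:B'']$ in $\bigcup t^iBt^{-i}$.

If $\phi$ has an eigenvalue of modulus greater than $1$ on $H_1(B'';\mathbb C)$, then Lemma \ref{expand} applies to $G''$. Otherwise, since $\phi$ acts by an integer matrix, Kronecker's theorem shows that its non-zero eigenvalues are roots of unity. Some $\phi^q$ then has eigenvalue $1$, and the finite index subgroup $\langle B'',t^q\rangle$ has abelianization of rank at least $2$. Theorems \ref{BS}(2) and \ref{CM} finish the proof. (This last combination is also used in \cite{M6}.)
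\end{proof}

\begin{proof} (of Lemma \ref{chain})
By \cite[Proposition 2.2]{Ch}, elementary amenable groups are obtained from finite and abelian groups by extensions and directed unions alone. The assertion is vacuous for finite $Q$. For abelian $Q$, choose $j$ so that $B_j$ has minimal rank, and take any non-zero $\theta:B_j\to\mathbb Q$. The assertion passes to directed unions because $B_1$ is finitely generated.

Suppose it holds for $K\lhd Q$ and for $Q/K$. If all $B_i$ have infinite image in $Q/K$, pull back the data obtained there. Otherwise $B_i\cap K$ has finite index in $B_i$ for large $i$, and we use the data for the chain $B_i\cap K$.
\end{proof}

The rest of this section proves Lemma \ref{expand}. As above, $G$ is 1-ended. Choose a finite generating set $\mathcal B$ of $B$ and fix $a\in\mathcal B$ with $\psi(a)\neq0$. Let $X$ be the Cayley 2-complex of a finite presentation on $\mathcal B\cup\{t\}$ that includes a relation $t^{-1}st=w_s$, with $w_s$ a $\mathcal B$-word, for each $s\in\mathcal B$. The {\it level} is the homomorphism $\chi:G\to\mathbb Z$ with $\chi(B)=0$ and $\chi(t)=1$. Put $\mu=|\lambda|$.

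Let $s\in B$ act on $\mathbb C$ by $z\mapsto z+\psi(s)$, and let $t$ act by $z\mapsto\lambda^{-1}z$. This defines an action of $G$. If $b(x)$ denotes the image of $0$ under $x$, then
$$b(xg)=b(x)+\lambda^{-\chi(x)}b(g).$$
Let $M$ be the kernel of the action. Two vertices are in the same $M$-orbit exactly when they have the same values of $\chi$ and $b$. The subgroup $BM$ is commensurated in $G$, but we only know that it is finitely generated modulo $M$. The following lemma compensates for this.

\begin{lemma}\label{box}
Let $R>0$ and $V=\{x\in G:|b(x)|\leq R,\ \chi(x)\geq-1\}$. Any two vertices outside $V$ are joined by an edge path that avoids $V$.
\end{lemma}

\begin{proof}
Let $L\geq1$ bound the lengths of the relators, and put $p=t^{-L-2}$. Note that $V$ is $M$-invariant.

{\it Step 1. Every $x\notin V$ is joined outside $V$ to a vertex of $Mp$.}
Following $t^{-1}$-edges keeps $b$ constant and never enters $V$. So we may move $x$ and $p$ down to vertices $x_1,y_1$ of a common level $-j\leq-2$. Choose a linear functional $\ell(z)=\mathrm{Re}(\omega z)$, with $|\omega|=1$, that is positive on $\lambda^j\psi(a)$. Follow $a$-edges to vertices $x_2,y_2$ at which $\ell b>R$. Since $\ker\chi=\bigcup t^iBt^{-i}$, we may then follow $t$-edges to vertices $x_3,y_3$ with $y_3=x_3u$ for a $\mathcal B$-word $u$.

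In this level, each letter changes $\ell b$ by an amount that depends only on the letter. Rearrange $u$ so that the letters that increase $\ell b$ come first. The path at $x_3$ reading the new word satisfies $\ell b>R$ throughout, and it ends at $my_3$ for some $m\in M$. The $m$-translate of our path from $p$ to $y_3$ leads back to $mp$.

{\it Step 2. For $m\in M$, the vertices $p$ and $mp$ are joined outside $V$.}
Suppose not. Let $Z$ be the union of the closed cells that have a vertex in $V$. A path in $X-Z$ between vertices can be replaced by an edge path avoiding $V$, so $Z$ separates $p$ from $mp$. The vertices of $Z$ have level at least $-L-1$, and therefore $b$ is bounded on them.

Choose an edge path $\gamma$ from $p$ to $mp$, and put $g=pap^{-1}$. Left multiplication by $g$ preserves levels and adds $\lambda^{L+2}\psi(a)\neq0$ to $b$. So for large $k$ the complexes $g_i(Z\cup\gamma)$, where $g_i=g^{ik}$ and $1\leq i\leq4$, are pairwise disjoint. Put $Z_i=g_iZ$ and $m_i=g_img_i^{-1}$. Each $Z_i$ is $M$-invariant because $M$ is normal.

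Let $\eta_i$ be the path of $a$-edges from $p$ to $g_ip=pa^{ik}$. Both $\eta_i$ and $m_i\eta_i$ lie in level $-L-2$, so they miss every $Z_j$. Hence $Z_i$ separates $p$ from $m_ip$, while the path $(\eta_i,g_i\gamma,m_i\eta_i^{-1})$ joins these points and misses $Z_j$ for $j\neq i$. By Lemma \ref{tree}, $G$ contains a free group of rank $2$. This is a contradiction.
\end{proof}

As in \cite{M2,M5}, the conjugation cells push any edge $e$ upward through the levels, with its endpoints following $t$-rays. Let $S(e)$ be the subcomplex swept out; for a $t$-edge this is a $t$-ray. The vertices of $S(e)$ at most $j$ levels above $e$ are within a distance of $e$ that depends only on $j$.

Let $x$ be an endpoint of $e$. The $j$-th step of the push moves $b$ by at most a fixed multiple of $\mu^{-\chi(x)-j}$. Summing the geometric series gives a constant $\kappa$ such that
$$|b(y)-b(x)|\leq\kappa\mu^{-\chi(x)}\quad\hbox{for all vertices $y$ of $S(e)$.}$$
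Put $\beta(x)=\lambda^{\chi(x)}b(x)$, and call $x$ {\it clear} if $|\beta(x)|\geq\kappa+1$. Then:
\begin{equation}\label{clear}
\hbox{if $e$ has a clear endpoint $x$, then $|b|\geq\mu^{-\chi(x)}$ on the vertices of $S(e)$.}
\end{equation}
We also have $\beta(xg)=\lambda^{\chi(g)}(\beta(x)+b(g))$. For each $x$ there is therefore a sign $\epsilon$ with
$$|\beta(xa^{\epsilon j})|^2\geq|\beta(x)|^2+j^2|\psi(a)|^2\quad\hbox{for all }j\geq0.$$
We call the path at $x$ reading $a^{\epsilon J}$ the {\it side path} of length $J$. If $x$ is clear, so are all vertices of its side paths.

\begin{lemma}\label{down}
There is an integer $d\geq0$ with the following property. Let $\alpha$ be an edge path with clear endpoints, whose non-clear vertices have level at most $h$. Then $\alpha$ is homotopic rel endpoints to an edge path whose non-clear vertices have level at most $h-1$. The homotopy lies in the union of $\alpha$ and the subcomplex spanned by the levels $\leq h+d$.
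\end{lemma}

\begin{proof}
Take $R=(\kappa+1)(1+\mu)$ in Lemma \ref{box}. Suppose $x$ is not clear and $g\notin V$. Either $\chi(g)\leq-2$, or
$$|\beta(xg)|\geq\mu^{-1}(R-\kappa-1)=\kappa+1.$$
So every non-clear vertex of $x(G-V)$ has level at most $\chi(x)-2$.

Choose $J$ so that $sa^{\pm J}\notin V$ for each generator or inverse generator $s$. Using Lemma \ref{box}, fix paths outside $V$ from $t^{-3}$ to each of the finitely many vertices $st^{-3}$ and $sa^{\pm J}$.

Put $f(x)=x$ if $x$ is clear, and $f(x)=xt^{-3}$ otherwise. Keep those edges of $\alpha$ that have two clear endpoints. Any other edge $e$ joins a non-clear vertex $x$ to a vertex $x'=xs$. We replace it by a path $e'$ between $f(x)$ and $f(x')$, as follows.
\begin{itemize}
\item If $x'$ is not clear, use the $x$-translate of the fixed path to $st^{-3}$.
\item If $x'$ is clear, use the $x$-translate of a fixed path to reach the end of the side path of length $J$ at $x'$. Then return to $x'$ along that side path.
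\end{itemize}
The non-clear vertices of $e'$ have level at most $\chi(x)-2$. The loop formed by $e$, $e'$ and the $t$-segments from $x$ to $f(x)$ and from $x'$ to $f(x')$ is the $x$-translate of one of finitely many loops. Fix a null-homotopy of each of these loops, and let $d$ bound the levels that they use. The translated null-homotopies fit together along the $t$-segments.
\end{proof}

\begin{proof} (of Lemma \ref{expand})
We verify $(\ast)$ for the $t$-ray $r$ at the identity. Given $C$, choose $n$ so that $|\chi|<n$ and $|b|<\mu^n$ on the vertices of $C$. Put $N=n+d$.

Call an edge $e$ {\it safe} if $S(e)\cap C=\emptyset$. By (\ref{clear}), an edge with a clear endpoint of level at most $-n$ is safe. An unsafe edge lying in the levels $\geq-N$ is within bounded distance of $C$, so there are only finitely many such edges. Choose $J$ with $J|\psi(a)|\geq\kappa+1$. Let $D$ be a finite subcomplex containing $C$, the first $n$ edges of $r$, and the $J$-neighborhood of these finitely many unsafe edges.

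Let $\alpha$ be an edge loop in $X-D$ based on $r$. At each visit of $\alpha$ to level $-N$, insert the side path of length $J$ followed by its reverse. The inserted edges are safe, and each side path ends at a clear vertex. The loop is now a concatenation of {\it upper} and {\it lower} paths. The upper paths lie in the levels $\geq-N$ and have only safe edges. The lower paths lie in the levels $\leq-N$ and have clear endpoints.

Given $E$, choose $m>N$ so that $|\chi|<m$ and $|b|<\mu^m$ on the vertices of $E$. Apply Lemma \ref{down} repeatedly to each lower path, until all its non-clear vertices have level less than $-m$. These homotopies stay in the levels $\leq-N+d=-n$, so they miss $C$. In the resulting loop, every vertex of level $-m$ is clear. Every edge in the levels $\geq-m$ is safe, since it either belongs to an upper path or has clear endpoints of level at most $-n$.

Cut the loop at its vertices of level $-m$. The pieces in the levels $\leq-m$ already miss $E$. Push the other pieces up through the complexes $S(e)$ to a common level that is greater than $m$ and above the whole loop. This homotopy misses $C$ and slides the base point along $r$. It replaces these pieces by paths in that high level, together with $t$-segments issuing from clear vertices of level $-m$. On those segments $|b|\geq\mu^m$. So the final loop misses $E$.
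\end{proof}

\section{Simple Connectivity at $\infty$}

Let $H\leq G$ be as in Theorem \ref{B}. Fix a finitely presented group $W\geq G$, a Cayley 2-complex $X$ for $W$ as in \S 2, and a finite subcomplex $C$. We encode the loops of $X-C$ in an extension of $W$, and then try to split this extension over $G$. The point of view is close to that of near actions \cite{Co}. Below, ``almost all'' means all but finitely many.

Let $\Pi$ be the free product of the fundamental groups of the components of $X-C$. Join each vertex of $X-C$ to a base point in its component. This labels each oriented edge missing $C$ by an element of $\Pi$. Give all other edges the label $1$. The label of a path is the product of the labels of its edges. An edge loop in $X-C$ is null-homotopic there exactly when its label is $1$.

If a word represents the identity of $W$, then the loop at $x$ reading it has label $1$ for almost all $x$. Choose a word for each $w\in W$, and let $c(x,w)$ be the label of the path at $x$ reading that word. For fixed $w,w'$ we have
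\begin{equation}\label{cocycle}
c(x,ww')=c(x,w)\,c(xw,w')\quad\hbox{for almost all }x\in W.
\end{equation}

Let $\widehat W$ be the set of pairs $[w,f]$, where $w\in W$ and $f:W\to\Pi$ agrees with $c(\cdot,w)$ at almost all points. By (\ref{cocycle}), it is a group under
$$[w,f][w',f']=[ww',\ x\mapsto f(x)f'(xw)].$$
It maps onto $W$, and the kernel $K$ consists of the pairs $[1,f]$ with $f$ finitely supported. A {\it lift} of $L\leq W$ is a homomorphic section $L\to\widehat W$. If $[1,f]$ commutes with an element over $w$, then the support of $f$ is invariant under right multiplication by $w$. Therefore:
\begin{equation}\label{cent}
\hbox{a lift of an infinite subgroup has trivial centralizer in $K$.}
\end{equation}

Let $Y$ be a union of left cosets of $L$. A function $\sigma:Y\to\Pi$ is {\it $L$-flat} if, for each $w\in L$,
$$\sigma(xw)=\sigma(x)c(x,w)\quad\hbox{for almost all }x\in Y.$$
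It suffices to check this for generators of $L$. An $L$-flat function on $W$ gives the lift $\ell_\sigma(w)=[w,\ x\mapsto\sigma(x)^{-1}\sigma(xw)]$. Every lift $w\mapsto[w,f_w]$ arises in this way: put $\sigma(x_0w)=f_w(x_0)$ for coset representatives $x_0$.

Suppose $G$ has a lift, and let $\sigma$ be a $G$-flat function on $W$. The flatness equation fails on only finitely many edges of the Cayley graph of $G$. A loop in this graph that misses those edges and $C$ has label $1$. So {\it the first assertion of Theorem \ref{B} follows if we show that $G$ has a lift.}

Call $L\leq W$ {\it good} if it is infinite, it has a lift, and any two lifts of any finite index subgroup of $L$ are conjugate under $K$.

\begin{lemma}\label{good}
\begin{enumerate}
\item A finitely generated 1-ended subgroup that has a lift is good.
\item If $L$ is good and $L\prec L'$, then $L'$ is good.
\item The union of an ascending sequence of good subgroups is good.
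\end{enumerate}
\end{lemma}

\begin{proof}
(1) Subgroups of finite index are again finitely generated and 1-ended. So let $A$ be such a group, and let $\sigma,\tau$ be $A$-flat on $W$. The function $\tau\sigma^{-1}$ is constant across almost all edges of the Cayley graphs of the cosets $xA$. As $A$ is 1-ended, it agrees at almost all points with a function $\delta$ that is constant on each coset. Replacing $\sigma$ by $\delta\sigma$ does not change $\ell_\sigma$. Then $\tau=\sigma f$ with $f$ finitely supported, and $\ell_\tau=[1,f]^{-1}\ell_\sigma[1,f]$.

(2) Fix a lift $\ell$ of $L$. Call an element $\hat g$ over $g\in L'$ {\it compatible} if $\hat g\ell(h)\hat g^{-1}=\ell(ghg^{-1})$ for all $h$ in some finite index subgroup of $L\cap g^{-1}Lg$. For any $\hat g$ over $g$, the maps $\ell$ and $h\mapsto\hat g^{-1}\ell(ghg^{-1})\hat g$ are two lifts of $L\cap g^{-1}Lg$. They are conjugate under $K$, so a compatible element over $g$ exists. It is unique by (\ref{cent}). Products of compatible elements are compatible, so we obtain a lift of $L'$.

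Given two lifts of a finite index subgroup $L''\leq L'$, conjugate one of them so that they agree on $L\cap L''$. Both then consist of elements compatible with this common restriction, so they are equal.

(3) Conjugate the lifts of the terms $L_n$ successively so that each extends the preceding one. This gives a lift of the union. Two lifts of a finite index subgroup $L'$ of the union are conjugate on each $L'\cap L_n$. By (\ref{cent}), the conjugating element does not depend on $n$.
\end{proof}

The next lemma is a version of Theorem \ref{CM} in this language.

\begin{lemma}\label{flat}
Suppose $P\prec A\leq W$, where $P$ is infinite and finitely presented and $A$ is finitely generated. Then there are a finite set $F\subset W$ and an $A$-flat function on $W-FA$. If $\Lambda(A,P)$ is 1-ended, then $A$ has a lift.
\end{lemma}

\begin{proof}
Choose finite generating sets $\mathcal P\subset\mathcal A$ of $P$ and $A$. Let $\Delta$ be the graph on $W$ with an edge from $x$ to $xs$, labeled $c(x,s)$, for each $s\in\mathcal A$. Consider the following finite list of words. First take defining relators of $P$. Then, for each $s\in\mathcal A$, take words $usv^{-1}s^{-1}$, where $u$ runs over $\mathcal P$-words for a finite generating set of $P\cap sPs^{-1}$ and $v$ is a $\mathcal P$-word for $s^{-1}us$.

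Only finitely many loops of $\Delta$ read one of these words and have non-trivial label. Let $\Phi$ be a finite set of left cosets of $P$ that covers their vertices. Let $Y$ be the complement of the union of these cosets.

For $x\in Y$ and $h\in P$, all $\mathcal P$-paths from $x$ to $xh$ have the same label $\delta(x,h)$. If $x,xs\in Y$ and $h\in P\cap sPs^{-1}$, then the second family of words gives
$$\delta(x,h)\,c(xh,s)=c(x,s)\,\delta(xs,s^{-1}hs).$$
Let $\alpha$ be a loop of $\Delta$ with vertices $x_i\in Y$. The last equation shows that $\alpha$ and $g\alpha$ have conjugate labels whenever $g\in\bigcap x_iPx_i^{-1}$. This group is infinite, because $P\prec A$, and almost all translates of $\alpha$ have label $1$. So $\alpha$ has label $1$. Consequently there is $\sigma:Y\to\Pi$ with $\sigma(xs)=\sigma(x)c(x,s)$ whenever $x,xs\in Y$. This proves the first assertion.

Suppose $\Lambda(A,P)$ is 1-ended, and let $wA$ be one of the finitely many cosets not contained in $Y$. After adding finitely many cosets to $\Phi$, we may assume that $Y\cap wA$ spans a non-empty connected subgraph of $\Delta$. Let $T\leq wPw^{-1}$ be the finite index subgroup that fixes each member of $\Phi$ in $wA$. It acts freely on $wA-Y$ with finitely many orbits.

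Choose, $T$-equivariantly, a path $p_x$ from each $x\in wA-Y$ to $Y$, and let $p_x$ be trivial for $x\in Y$. Extend $\sigma$ by requiring that $\sigma(x)$ times the label of $p_x$ be the value of $\sigma$ at the end of $p_x$. For each edge $(x,xs)$ in $wA$ with an endpoint outside $Y$, join the ends of $p_x$ and $p_{xs}$ by a path in $Y$, again equivariantly. The resulting loops fall into finitely many $T$-orbits, so almost all of them have label $1$. Thus the extended function is $A$-flat.
\end{proof}

\begin{lemma}\label{move}
Suppose $P\prec A$, where $P$ is infinite and finitely presented and $A$ is finitely generated and 1-ended. If $A$ is subcommensurated and of infinite index in $G$, then $G$ is good.
\end{lemma}

\begin{proof}
In a series from $A$ to $G$, let $A'$ be the first term in which $A$ has infinite index. Then $A\prec A'$. Take $F$ and an $A$-flat function $\sigma$ on $W-FA$ from Lemma \ref{flat}. The set $AF^{-1}FA\cap A'$ is a finite union of double cosets of $A$, hence of left cosets. So some $g\in A'$ lies outside it, and $FAg\cap FA=\emptyset$.

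For $x\in FA$ define $\sigma(x)=\sigma(xg)c(x,g)^{-1}$. Let $a\in A_0=A\cap gAg^{-1}$ and $a'=g^{-1}ag$. By (\ref{cocycle}), for almost all $x\in FA$,
$$\sigma(xa)=\sigma(xg)\,c(xg,a')\,c(xa,g)^{-1}=\sigma(x)\,c(x,a).$$
So $A_0$ has a lift. It has finite index in $A$, and $A_0\prec A'$. Now apply parts (1) and (2) of Lemma \ref{good}.
\end{proof}

\begin{lemma}\label{ends}
Let $P$ and $P'$ be commensurated subgroups of a finitely generated group $A$. Suppose $P'$ is finitely generated and $[P':P\cap P']=\infty$. If $P'$ has infinitely many orbits on $A/P$, then $\Lambda=\Lambda(A,P)$ is 1-ended.
\end{lemma}

\begin{proof}
Include generators of $P'$ among those of $A$. Let $o$ be the vertex $P$, and put $O=P'o$. The set $O$ spans an infinite connected subgraph. Since $P'\prec A$, any two translates of $O$ are at finite Hausdorff distance.

Let $\Phi=Fo$ be a finite set of vertices, with $F\subset A$ finite. If $gO$ meets $\Phi$, then $g^{-1}\in P'PF^{-1}$. The set $PF^{-1}$ lies in finitely many left cosets of $P$, so $P'PF^{-1}$ meets only finitely many $P'$-orbits in $A/P$. Hence some $gO$ misses $\Phi$. The component $U_\Phi$ of $\Lambda-\Phi$ that contains $gO$ then contains almost all vertices of every translate of $O$. This property characterizes $U_\Phi$, so $U_{x\Phi}=xU_\Phi$ for $x\in A$.

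The number $|O-U_{x\Phi}|$ is zero if $x\Phi$ misses $O$. It does not change when $x\Phi$ is translated by an element of $P'$. Only finitely many translates of $\Phi$ contain $o$, so this number is bounded by some $\nu$ independent of $x$. Equivalently, $|xO-U_\Phi|\leq\nu$ for all $x$.

If $xo$ is at distance more than $\nu$ from $\Phi$, then its component in $\Lambda-\Phi$ contains at least $\nu+1$ vertices of $xO$. That component must be $U_\Phi$. Thus $U_\Phi$ contains almost all vertices of $\Lambda$.
\end{proof}

\begin{proof} (of Theorem \ref{B})
We show that $G$ is good if one of (a), (b), (c) fails. If $H$ is 1-ended, apply Lemma \ref{move} with $P=A=H$. If (a) holds and (c) fails, then $G_0$ is 1-ended by Theorem \ref{CM} and has a lift by Lemma \ref{flat}. So $G$ is good by Lemma \ref{good}.

Suppose (a) fails. In the series from $H$ to $G$, take the least $j$ with $[Q_j:Q_j\cap G_0]=\infty$. The group $L=Q_{j-1}\cap G_0$ has finite index in $Q_{j-1}$. Thus $H\prec L\prec Q_j$ and $[Q_j:L]=\infty$. Choose $g\in Q_j-G_0$. After inverting $g$ if necessary, $H\cap gHg^{-1}$ has infinite index in $gHg^{-1}$. Put
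$$Q=L\cap gLg^{-1},\qquad P=H\cap Q,\qquad P'=gHg^{-1}\cap Q.$$
The groups $P$ and $P'$ have finite index in $H$ and $gHg^{-1}$ respectively. Both are commensurated in $Q$, and $[P':P\cap P']=\infty$. Moreover $Q\prec Q_j$, with infinite index.

Write $Q$ as the union of finitely generated groups $A_1\leq A_2\leq\cdots$, with $A_1=\langle P,P'\rangle$. Each $A_n$ is 1-ended by Theorem \ref{CM}. There are two cases.

Suppose $P'$ has infinitely many orbits on some $A_n/P$. The same is then true for all larger $n$. By Lemmas \ref{ends}, \ref{flat} and \ref{good}, these $A_n$ are good, hence so are $Q$ and $G$.

Otherwise each $A_n$ is a finite union of double cosets $P'xP$. Each $xP$ lies in finitely many right cosets of $P$, so $A_1$ has finite index in every $A_n$. Therefore $A_1\prec Q$, and Lemma \ref{move} applies with $A=A_1$.

\medskip

For the converse, let $G$ be finitely presented and assume (a), (b), (c). We may assume $G=G_0$. Let $X$ now be a Cayley 2-complex of $G$ whose generators include generators of $H$. Choose a finite connected set $\Phi$ of vertices of $\Lambda(G,H)$, containing $H$, whose complement has at least two infinite components. Let $U_1$ be one of these, and let $U_2$ be the rest of the complement. Let $X_0$ be the union of the closed cells having a vertex in a coset from $\Phi$. Let $X_i$ consist of $X_0$ and the cells whose vertices all lie over $U_i$. Then $X=X_1\cup X_2$ and $X_1\cap X_2=X_0$.

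The complex $X_0$ lies within bounded distance of $H$. By (b), there are a finite subcomplex $C$ and two ends of $H$ such that elements of $H$ far out in the first end cannot be joined in $X_0-C$ to elements far out in the second.

Let $D\supset C$ be any finite subcomplex. For $i=1,2$, choose an edge path $\gamma_i$ over $\Phi\cup U_i$ from the identity to a coset in $U_i$ that misses $D$. The subgroup of $H$ fixing every coset visited by $\gamma_1$ or $\gamma_2$ has finite index. Choose $h$ and $h'$ in this subgroup, far out in the two ends. Then $h\gamma_i$ and $h'\gamma_i$ lie in $X_i-D$, and they end in the same coset, which misses $D$. So $h$ and $h'$ are joined both in $X_1-D$ and in $X_2-D$.

The Mayer--Vietoris map $H_1(X-C)\to H_0(X_0-C)$ sends the resulting loop to $\pm([h]-[h'])\neq0$. Hence $G$ is not simply connected at $\infty$.
\end{proof}

\section{Higher Connectivity at $\infty$}

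We use the following consequence of the proper Hurewicz theorem and the Bockstein sequence; see \cite[\S\S 13.3, 17.1, 17.2]{G}. If a group $G$ of type $F_{n+1}$ is $n$-connected at $\infty$, then $H^i(G,RG)=0$ for $i\leq n+1$ and for $R=\mathbb Z$ and all $R=\mathbb Z/p$. The converse holds when $G$ is simply connected at $\infty$. The way we propagate vanishing up a series is familiar from $L^2$-cohomology \cite{BFS}.

\begin{proof} (of Theorem \ref{C})
By Theorem \ref{B}, $G$ is simply connected at $\infty$. Fix $R$ as above and put $V=RG$. Say that $L\leq G$ is {\it negligible} if $H^i(L_0,V)=0$ for all $i\leq n$ and all $L_0$ of finite index in $L$. Such a subgroup $H_0$ of $H$ has type $F_{n+1}$ and is $(n-1)$-connected at $\infty$, and $V$ is a direct sum of copies of $RH_0$. So $H$ is negligible.

Suppose $L$ is negligible and $L\prec L'$. The group $L'$ acts on the contractible simplicial set of tuples of cosets in $L'/L$. Each stabilizer has finite index in a conjugate of $L$. So the spectral sequence of this action, with coefficients in $V$, has $E_1^{p,q}=0$ for $q\leq n$. Hence $H^i(L',V)=0$ for $i\leq n$, and the restriction $H^{n+1}(L',V)\to H^{n+1}(L,V)$ is injective. The same argument applies to finite index subgroups of $L'$, so $L'$ is negligible. By induction, $G$ is negligible, and $H^{n+1}(G,V)$ injects into $H^{n+1}(H_0,V)$ for every $H_0$ of finite index in $H$.

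Let $z\in H^{n+1}(G,V)$. As $H$ has type $F_{n+1}$, the restriction of $z$ to $H$ comes from the summand $R[HF]$ of $V$, for some finite $F\subset G$. Some term of the series commensurates $H$ and contains it with infinite index. As in Lemma \ref{move}, this term has an element $g$ with $gHF\cap HF=\emptyset$. Conjugation by $g$ acts trivially on $H^*(G,V)$, so the restriction of $z$ to $gHg^{-1}$ comes from $R[gHF]$. On $H_0=H\cap gHg^{-1}$, the class $z$ thus comes from each of two summands with disjoint supports. It vanishes there, and so $z=0$.
\end{proof}

\end{document}
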